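# Excitation spectra of trapped condensates from response-adapted orbitals: General theory and comparison with LR-MCTDHB

Claude

*Autonomous unpublished manuscript*

## Abstract

We derive a many-body method for the excitations of $N$ trapped bosons whose error is bounded by the *product* of $1/N$ and a factor that vanishes as orbitals are added. The Hamiltonian is diagonalized in a space containing the Gross-Pitaevskii orbital, the lowest Bogoliubov-de Gennes amplitudes, and the mean-field orbitals below a cutoff $\Lambda$. At fixed mean-field coupling, all low-lying excitation energies, including multi-quasiparticle and degenerate ones, are obtained with no missing or spurious level. The error is at most $C/(N\Lambda)$ for bounded interactions of positive type, and $C/(N\Lambda^{s})$ with any $s<1/2$ for the one-dimensional contact interaction. We also determine the limit $N\to\infty$ of the linear response of the multiconfigurational time-dependent Hartree method for bosons (LR-MCTDHB). For contact bosons in a harmonic trap, its third dipole harmonic stays above the exact frequency for every finite number of orbitals. The present method gives every dipole harmonic with error $O(1/N)$ from three orbitals.

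## I. Introduction

The Bogoliubov-de Gennes (BdG) equations describe the linear response of the Gross-Pitaevskii (GP) equation. Their roots are the one-quasiparticle excitations of a condensate. To reach the remaining excitations, Grond *et al.* [1] linearized the MCTDHB equations [2] with $M$ orbitals. The resulting theory, LR-MCTDHB, revealed additional lines in harmonic and double-well traps. Its convergence with $M$ was assessed numerically and was slowest for the harmonics of the dipole mode. The theory has since been extended, benchmarked and widely applied [3–5].

A second line of work uses $1/N$ as the small parameter. At fixed mean-field coupling the exact excitation energies tend to sums of BdG frequencies [6,7]. Boßmann, Petrat and Seiringer [8] obtained corrections to all orders, for a class of interactions that excludes the contact potential. These expansions are asymptotic and do not provide convergence at a given $N$.

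In this paper the two small parameters are made to multiply. We use the response amplitudes of the condensate as orbitals and term the method response-adapted configuration interaction (RA-CI). Its total energies have a truncation error that need not decrease with $N$. We prove that this error cancels from the excitation energies at orders $N^0$ and $N^{-1/2}$, and that the remainder still carries the small truncation factor. We then show that the orbitals of LR-MCTDHB fail to produce this cancellation in the harmonic trap of Ref. [1].

Selecting orbitals from a cheaper excited-state calculation is a familiar idea in quantum chemistry [9]. We also use the excitation representation of Ref. [7], the positivity argument of Ref. [6], particle-number weights as in Ref. [8], and Feshbach partitioning, which Pizzo applied to the Bose gas [10]. To our knowledge, the product bound and the limit of LR-MCTDHB are new.

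Section II collects the theoretical concepts. Section III derives RA-CI and its error bound, and Sec. IV treats LR-MCTDHB at large $N$. Section V applies the results to the two traps of Ref. [1], and Sec. VI concludes.

## II. Theoretical concepts

### A. Linear response of the condensate

We consider, in at most three dimensions,

$$
\hat H=\sum_{i=1}^N h(\mathbf r_i)+\frac1{N-1}\sum_{i<j}W(\mathbf r_i-\mathbf r_j),\qquad h=-\tfrac12\Delta+V . \tag{1}
$$

The trap $V\ge0$ is continuous and tends to infinity. The interaction is independent of $N$ and of one of two kinds:

* $W$ is real, even, bounded and continuous, with non-negative Fourier transform. We then set $\sigma=0$.
* $W=\lambda\delta(x)$ in one dimension, with $\lambda=\lambda_0(N-1)>0$. We then fix any $\sigma\in(\frac12,1)$.

Constants $C,c>0$ never depend on $N$ or on the orbital cutoff.

Let $\phi>0$ minimize the GP energy per particle $e[\phi]$, and let $q$ project on $\phi^\perp$. The operator $D=h+W*\phi^2-\mu$ has $D\phi=0$ and a discrete spectrum with gap $g>0$. Let $K$ be the operator with kernel $\phi(\mathbf r)W(\mathbf r-\mathbf r')\phi(\mathbf r')$, projected on $\phi^\perp$. It is bounded and non-negative. The BdG equations on $\phi^\perp$ read

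$$
(D+K)u_j+Kv_j=\varepsilon_ju_j,\qquad (D+K)v_j+Ku_j=-\varepsilon_jv_j . \tag{2}
$$

We take real amplitudes with $\|u_j\|^2-\|v_j\|^2=1$ and order $0<\varepsilon_1\le\varepsilon_2\le\dots$.

### B. The many-body Hamiltonian in a finite set of orbitals

Following Ref. [7], a state is represented by its non-condensed bosons, in the Fock space over $\phi^\perp$. Let $\mathcal N$ count them, let $\mathcal N_+=\mathcal N+1$, and let $d\Gamma$ denote second quantization. With

$$
\widetilde W(\mathbf r,\mathbf r')=W(\mathbf r-\mathbf r')-W*\phi^2(\mathbf r)-W*\phi^2(\mathbf r')+\langle\phi^2,W*\phi^2\rangle ,
$$

one has $\hat H-Ne[\phi]=\sum_iD_i+(N-1)^{-1}\sum_{i<j}\widetilde W_{ij}$. This becomes $H_N=d\Gamma(D)+I_N$, where [7,8]

$$
I_N=K_1\frac{N-\mathcal N}{N-1}+\Big[K_2\frac{\sqrt{(N-\mathcal N)(N-\mathcal N-1)}}{N-1}+K_3\frac{\sqrt{N-\mathcal N}}{N-1}+\text{h.c.}\Big]+\frac{K_4}{N-1}. \tag{3}
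$$

Here $K_1=d\Gamma(K)$ and

$$
K_2=\tfrac12\!\iint\! K\,a^\dagger_{\mathbf r}a^\dagger_{\mathbf r'},\qquad
K_3=\!\iint\!\widetilde W\,\phi(\mathbf r')\,a^\dagger_{\mathbf r}a^\dagger_{\mathbf r'}a_{\mathbf r},\qquad
K_4=\tfrac12\!\iint\!\widetilde W\,a^\dagger_{\mathbf r}a^\dagger_{\mathbf r'}a_{\mathbf r'}a_{\mathbf r}.
$$

We set $I_N=0$ on the decoupled sectors $\mathcal N>N$, which only adds levels above $Ng$. The Bogoliubov Hamiltonian is $H_\infty=d\Gamma(D)+I_\infty$, with $I_\infty=K_1+K_2+K_2^\dagger$.

Let $S\subset\phi^\perp$ be spanned by $M-1$ orbitals of finite energy. Configuration interaction (CI) with $\phi$ and these orbitals restricts the quadratic form $H_N$ to the Fock space $\mathcal F(S)$. A superscript $S$ marks restricted quantities. No superscript means the exact problem, $S=\phi^\perp$.

### C. Basic estimates

Define $\mathbb D=1+d\Gamma(D)$ and $\mathbb L=1+d\Gamma(D^\sigma)$, so that $\mathcal N_+\le C\mathbb L\le C'\mathbb D$. Let $X_a$ and $Y_a$ be the spaces with norms

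$$
\|\psi\|_a=\|\mathcal N_+^a\mathbb L^{1/2}\psi\|,\qquad \|f\|'_a=\|\mathcal N_+^a\mathbb L^{-1/2}f\| .
$$

An operator has *order* $r$ if it maps $X_{a+r}$ to $Y_a$ for every $a\ge0$, with bounds uniform in $N$.

For two-particle functions,

$$
|\langle F,WF'\rangle|\le\|W\|_\sigma\,\|(1+h_1)^{\sigma/2}F\|\,\|(1+h_1)^{\sigma/2}F'\| , \tag{4}
$$

with a finite best constant $\|W\|_\sigma$. For the contact potential this follows from the Sobolev embedding $H^\sigma(\mathbb R)\subset C^{\sigma-1/2}$. The same embedding shows that narrow Gaussians approach $\delta(x)$ in this norm. The kernel $\widetilde W$ obeys Eq. (4) with constant $C\|W\|_\sigma$.

Applying this in each particle-number sector shows that $K_1,K_2,K_3,K_4$ have orders $0,0,\frac12,1$. Hence $I_N$ has order $0$, with bound $C\|W\|_\sigma$. Expanding the coefficients in Eq. (3), with $t=N^{-1/2}$, gives

$$
U\equiv H_N-H_\infty=tU_1=t(K_3+K_3^\dagger)+t^2U_2 . \tag{5}
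$$

The $N$-dependent operators $U_1$ and $U_2$ have orders $\frac12$ and $1$.

For bounded $W$ the kernel $\widetilde W$ is positive semidefinite. Thus $\sum_{i<j}\widetilde W_{ij}\ge-\frac12\sum_i\widetilde W_{ii}$, and $I_N\ge-C$. At fixed $\phi$, $I_N$ is linear in $W$. We may therefore split the contact potential into a Gaussian and a remainder whose contribution is bounded by $\frac12\mathbb D$. In both cases,

$$
H_N\ge\tfrac12\mathbb D-C,\qquad 2\le N\le\infty . \tag{6}
$$

Suppose now that $\psi\in\mathcal F(S)$ has finite energy and solves $(H_N^S-z)\psi=f$, with $z$ in a bounded set. Then, uniformly in $S$ and $N\le\infty$,

$$
\|\psi\|_a\le C_a\big(\|f\|'_a+\|\psi\|\big). \tag{7}
$$

For $a=0$, test the equation with $\psi$ and use Eq. (6). For $a>0$, test it with $\theta^2\psi$, where $\theta=\min(\mathcal N_+,n)^a$. This weight preserves $\mathcal F(S)$. Since $I_N$ changes $\mathcal N$ by at most two, the double commutator $[\theta,[\theta,I_N]]$ contributes at most $C\|\psi\|_{a-1}^2$. Also $\|\theta\psi\|\le C\|\psi\|_{a-1/2}$. Letting $n\to\infty$ gives $\|\psi\|_a\le C(\|f\|'_a+\|\psi\|_{a-1/2})$, and Eq. (7) follows by induction.

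Equation (7) has three consequences. First, normalized eigenvectors of bounded energy are bounded in every $X_a$.

Second, a resolvent at a fixed distance from the spectrum maps $Y_a$ boundedly to $X_a$. Indeed, it maps the Fock space to $X_0$. By duality it maps $Y_0$ to the Fock space, and Eq. (7) applies again.

Third, for large fixed $c$ the product $(H_N^S+c)^{-1}U(H_\infty^S+c)^{-1}$ has norm $O(t)$, because the Fock space embeds in $Y_{1/2}$. This product is the difference of the two resolvents. The ordered eigenvalues in any bounded range therefore satisfy

$$
|E_j(H_N^S)-E_j(H_\infty^S)|\le Ct \tag{8}
$$

uniformly in $S$.

## III. Response-adapted configuration interaction: RA-CI

Fix $k$ with $\varepsilon_k<\varepsilon_{k+1}$, and choose $\Lambda\ge g$. RA-CI is the Hermitian CI problem with $\phi$ and any space $S$ such that

$$
S\supset\{u_j,v_j:j\le k\}\ \cup\ \{\text{eigenfunctions of $D$ with eigenvalue in }(0,\Lambda)\}. \tag{9}
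$$

For $\Lambda=g$ the second set is empty, and $2k+1$ orbitals suffice. Arbitrary further orbitals may be added.

### A. Derivation

#### 1. Quasiparticle part

A quadratic Hamiltonian with one-body part $A\ge g$ and pairing kernel $K$ is diagonalized by a unitary Bogoliubov transformation if $\|A^{-1/2}KA^{-1/2}\|<1$ and $KA^{-1/2}$ is Hilbert-Schmidt [11]. Both conditions hold for $A=D+K$. In the contact case the second holds because $\phi^2(1-\partial_x^2)^{-1/2}$ is Hilbert-Schmidt. Thus, for every $S$,

$$
H_\infty^S=E^S+\sum_j\varepsilon_j^S\,b_j^{S\dagger}b_j^S ,
$$

with a Gaussian vacuum $\Omega^S$ that is even in $\mathcal N$. The exact quasiparticles are $b_j^\dagger=a^\dagger(u_j)-a(v_j)$.

By Eq. (2), the numbers $1/\varepsilon_j$ are the positive eigenvalues of the form $\|u\|^2-\|v\|^2$ relative to the positive form

$$
\langle u,Du\rangle+\langle v,Dv\rangle+\langle u+v,K(u+v)\rangle .
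$$

The numbers $1/\varepsilon_j^S$ arise on restricting to $u,v^*\in S$. The min-max principle gives the known interlacing inequality [12]

$$
\varepsilon_j^S\ge\varepsilon_j , \tag{10}
$$

where absent frequencies count as infinite. By the equality case of Ky Fan's principle, equality holds for all $j\le k$ exactly when $S$ contains $u_j,v_j$ for all $j\le k$.

From now on assume Eq. (9). Then $b_j^S=b_j$ for $j\le k$, and all other restricted frequencies are at least $\varepsilon_{k+1}$. The levels of $H^S_\infty-E^S$ below $\varepsilon_{k+1}$ and their eigenvectors are therefore

$$
\mathcal E_{\mathbf n}=\sum_{j\le k}n_j\varepsilon_j,\qquad
\chi^S_{\mathbf n}=\prod_{j\le k}\frac{(b_j^\dagger)^{n_j}}{\sqrt{n_j!}}\,\Omega^S . \tag{11}
$$

These levels are exact, although $E^S$ and $\Omega^S$ in general are not.

#### 2. Dependence on the orbital cutoff

Put $\eta=\Lambda^{\sigma-1}$. We call a quantity $O^S$ *stable* if both $O^S$ and $(O^S-O)/\eta$ are uniformly bounded. For vectors, this is required in every $X_a$. For operators between the $X$ and $Y$ scales, it is required from index $a+r$ to index $a$, for all $a\ge0$ and some fixed $r$. Sums and products of stable quantities are stable.

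We begin with $G^S=(\mathbb D^S)^{-1}$. It commutes with $\mathcal N$ and obeys

$$
\langle f,G^Sf\rangle=\max_{\psi\in\mathcal F(S)}\big[2\,\mathrm{Re}\langle f,\psi\rangle-\langle\psi,\mathbb D\psi\rangle\big].
$$

Let $P_\Lambda$ project on the permanents built from eigenfunctions of $D$ below $\Lambda$. The maximum formula gives $0\le G-G^S\le G(1-P_\Lambda)$. On a permanent with $n$ bosons and highest orbital energy $E\ge\Lambda$,

$$
\mathbb L/\mathbb D\le(1+nE^\sigma)/E\le Cn\eta .
$$

Hence $G-G^S$ maps $Y_{a+1}$ to $X_a$ with norm $O(\eta)$, and $G^S$ is stable.

Next let $J^S$ be a stable operator from the $X$ scale to the $Y$ scale. Let $R^S$ be the inverse of $\mathbb D+J^S$ on $\mathcal F(S)$. The relations $R=(1-RJ)G$ and $R^S=G^S(1-J^SR^S)$ give

$$
R^S-R=(1-RJ)(G^S-G)(1-J^SR^S)+R(J-J^S)R^S . \tag{12}
$$

Thus $R^S$ is stable whenever $R^S$ and $R$ are uniformly bounded from $Y_a$ to $X_a$.

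We apply this to $H_\infty^S-z$ on the circle $|z-E|=\varepsilon_1/2$, where $E$ now denotes the exact Bogoliubov ground-state energy. The trial state $P_\Lambda\Omega$ shows that $E\le E^S\le E+\varepsilon_1/4$ for large $\Lambda$. The next eigenvalue is at least $E+\varepsilon_1$. Contour integration then shows that $|\Omega^S\rangle\langle\Omega^S|$ is stable.

It follows that $\Omega^S$ is stable, with the phase choice $\langle\Omega,\Omega^S\rangle\ge0$. So is $E^S$, because $(E^S-z)^{-1}$ is the expectation value of the resolvent in $\Omega^S$. For bounded $\Lambda$, stability only requires boundedness, which Eq. (7) supplies. Finally, $b_j^\dagger$ maps $X_{a+1/2}$ to $X_a$ and is independent of $S$. All vectors $\chi^S_{\mathbf n}$ are therefore stable.

#### 3. Finite number of bosons

Fix a level $\mathcal E<\varepsilon_{k+1}$ of Eq. (11), possibly zero or degenerate. Let $\Pi$ project on its vectors $\chi_{\mathbf n}^S$, and put $Q=1-\Pi$. Choose $d\in(0,\frac14)$ such that $4d$ is below the distance from $\mathcal E$ to the other levels and to $\varepsilon_{k+1}$. Write $z=E^S+\mathcal E+\zeta$, with real $|\zeta|\le d$.

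Consider $H'=H_\infty+QUQ+\Pi$. It differs from $H_N+\Pi$ by a term of norm $O(t)$ from $X_0$ to every $Y_a$. For large $N$, Eqs. (7) and (8) hence hold for $H'$, with limit $H_\infty+\Pi$. The restricted spectrum of this limit is at least $3d$ away from $z$. By Eq. (12), $R^S=(H'^S-z)^{-1}$ is stable, uniformly in $\zeta$.

Feshbach partitioning states that $z$ is an eigenvalue of $H_N^S$ exactly when $\zeta$ is an eigenvalue, with the same multiplicity, of the Hermitian matrix

$$
F^S(\zeta)=t\,T^S+t^2Z^S(\zeta). \tag{13}
$$

By Eq. (5), its ingredients are

$$
\begin{aligned}
T^S_{\mathbf{nn}'}&=\langle\chi^S_{\mathbf n},(K_3+K_3^\dagger)\chi^S_{\mathbf n'}\rangle,\\
Z^S_{\mathbf{nn}'}&=\langle\chi^S_{\mathbf n},U_2\chi^S_{\mathbf n'}\rangle-\langle U_1\chi^S_{\mathbf n},QR^SQ\,U_1\chi^S_{\mathbf n'}\rangle .
\end{aligned}
$$

The matrix $Z^S$ is built from stable quantities, so $\|Z^S-Z\|\le C\eta$.

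The matrix $T^S$ does not depend on $S$ at all. To see this, insert Eq. (11) and commute all $b_j$ to the right and all $b_j^\dagger$ to the left. There remain vacuum expectation values of $p$-fold commutators of the cubic operator with the $b_j,b_j^\dagger$, where $p\le3$.

* For $p=0,2$ the commutator is odd in the field operators, and its expectation value vanishes.
* For $p=1$ the occupations $\mathbf n$ and $\mathbf n'$ must differ by a single quasiparticle. This is impossible within one level, since $\varepsilon_j>0$.
* For $p=3$ the commutator is a number independent of $S$.

Consequently,

$$
\|F^S(\zeta)-F(\zeta)\|\le Ct^2\eta . \tag{14}
$$

Each ordered eigenvalue $f_l^S(\zeta)$ of $F^S$ is continuous and $O(t)$. It is non-increasing, because $R^S$ increases with $\zeta$. It thus has one fixed point $\zeta_l^S$, and these fixed points give all levels in the window. If $\zeta_l^S\ge\zeta_l$, then

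$$
\zeta_l^S-\zeta_l=f_l^S(\zeta_l^S)-f_l(\zeta_l)\le f_l^S(\zeta_l)-f_l(\zeta_l)\le Ct^2\eta .
$$

The opposite case is symmetric. By Eq. (8), no level lies between the windows. Subtracting the ground level removes $E^S$, and we arrive at the main result.

**Result 1.** *Let $\omega_j$ and $\omega_j^S$ be the exact and the CI excitation energies of Eq. (1), ordered with multiplicity. Let $j_{\max}$ be the number of occupations $\mathbf n\ne0$ with $\mathcal E_{\mathbf n}<\varepsilon_{k+1}$. There are $C$ and $N_0$, depending only on $V,W,\sigma,k$, such that*

$$
\boxed{\;|\omega_j^S-\omega_j|\le\frac{C}{N\,\Lambda^{1-\sigma}},\qquad j=1,\dots,j_{\max},\;} \tag{15}
$$

*for all $N\ge N_0$, all $\Lambda\ge g$, and all $S$ satisfying Eq. (9).*

The response amplitudes are necessary as well. If a fixed space $S$ lacks one of them, then $\varepsilon_i^S>\varepsilon_i$ for some $i\le k$. By Eq. (10), $H_\infty^S-E^S$ then has too few levels in $[0,\varepsilon_i]$. By Eq. (8), one of the errors in Eq. (15) stays away from zero as $N\to\infty$.

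### B. Response weights

For a bounded real probe $f$, let $\gamma_j=|\langle\Psi_j|\sum_if(\mathbf r_i)|\Psi_0\rangle|$, and suppose that the level $\mathcal E_{\mathbf n}$ belonging to $\Psi_j$ is simple. The eigenvector is proportional to $\chi^S_{\mathbf n}-tQR^SQU_1\chi^S_{\mathbf n}$. After normalization it equals $\chi^S_{\mathbf n}$ plus $t$ times a stable vector, and likewise for the ground state.

Up to a constant, the probe is $t^{-1}[a^\dagger(qf\phi)+a(qf\phi)]$ plus an operator of finite order. Between $\chi^S_{\mathbf n}$ and $\Omega^S$, the first part gives $\sqrt N\langle u_i+v_i,f\phi\rangle$ if $\mathbf n$ is the single quasiparticle $i$, and zero otherwise. This is independent of $S$, and all other terms are stable. Hence

$$
|\gamma_j^S-\gamma_j|\le C\Lambda^{\sigma-1} \tag{16}
$$

uniformly in $N\ge N_0$, although the strong lines grow like $\sqrt N$.

## IV. LR-MCTDHB for a large number of bosons

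We fix $M=m+1\ge2$ and assume that $K$ has infinite rank, as it does for the contact potential. In this section the spaces $X_a,Y_a$ are taken with $\mathbb L=\mathbb D$. The estimates of Sec. II C remain valid.

Let $\Psi$ be a global energy minimizer among $M$-orbital states, with orbitals $\phi_i$ and energy $\mathcal E^0$. Its variations are $\xi=\mathbf C+\hat X_u\Psi$. Here $\mathbf C$ is a CI vector and $\hat X_u=\sum_ia^\dagger(u_i)a(\phi_i)$, with arbitrary functions $u_i$ orthogonal to all orbitals. Define

$$
\begin{aligned}
\mathcal A(\xi',\xi)&=\langle\xi'|\hat H-\mathcal E^0|\xi\rangle,\\
\mathcal B(\xi',\xi)&=\langle \hat X_{u'}\mathbf C+\hat X_u\mathbf C'+\hat X_{u'}\hat X_u\Psi|\hat H-\mathcal E^0|\Psi\rangle .
\end{aligned}
$$

Linearizing the time-dependent variational principle for $e^{\hat X_u}(\Psi+\mathbf C)$ gives, for all $\xi'$,

$$
\begin{aligned}
\mathcal A(\xi',\xi_+)+\mathcal B(\xi',\xi_-)&=\omega\langle\xi'|\xi_+\rangle,\\
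\mathcal A(\xi',\xi_-)+\mathcal B(\xi',\xi_+)&=-\omega^*\langle\xi'|\xi_-\rangle .
\end{aligned}\tag{17}
$$

These are the LR-MCTDHB equations of Ref. [1], with $\xi_+$ built from $(\mathbf u,\mathbf C_u)$ and $\xi_-$ from $(\mathbf v^*,\mathbf C_v^*)$. They are Hamilton's equations for the energy Hessian $\mathcal A+\mathrm{Re}\,\mathcal B\ge0$ and the symplectic form $\mathrm{Im}\langle\xi'|\xi\rangle$. This formulation is standard in multiconfigurational response theory [13].

### A. The ground state

We need to rotate orbitals. For two nearby finite-rank projectors $p,p'$, Kato's unitary

$$
\mathcal R=[p'p+(1-p')(1-p)]\,[1-(p'-p)^2]^{-1/2}
$$

maps the range of $p$ onto that of $p'$. It satisfies $\|\mathcal R-1\|\le C\|p'-p\|$ in both the $L^2$ and the energy norm.

Let $\mathcal R$ be any one-body unitary with $\|\mathcal R-1\|\le r\le1$ in both norms. Write $\hat H=(N-1)^{-1}\sum_{i<j}(h_i+h_j+W_{ij})$. Rotating every particle changes each summand by a form bounded by $Cr(1+D_i+D_j)$. Sorting this change by the number of non-condensed field operators gives, on $\mathcal N\le N$,

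$$
H_N^{\mathcal R}=H_N+N\big(e[\mathcal R\phi]-e[\phi]\big)+\big[a^\dagger(y)\sqrt{N-\mathcal N}+\text{h.c.}\big]+O(r)\,\mathbb D , \tag{18}
$$

where $y=q\mathcal R^\dagger(h+W*|\mathcal R\phi|^2-\mu)\mathcal R\phi$. The remainder is a form bounded by $Cr\mathbb D$ that changes $\mathcal N$ by at most two.

Since $\mathcal E^0\le Ne[\phi]$, Eq. (6) bounds $\langle\sum_iD_i\rangle_\Psi$. The leading natural orbital therefore has occupation $N-O(1)$. With a suitable phase it reads $\sqrt{1-t^2\|w\|^2}\,\phi+tw$, with $w\perp\phi$ bounded in the energy norm.

Rotate $\phi$ into this orbital, so that $r=O(t)$. In the rotated frame $\Psi$ is a vector $\Phi_N\in\mathcal F(S_N)$, with $\dim S_N=m$. The constant in Eq. (18) equals $e_2(w)+O(t)$, where

$$
e_2(w)=\langle w,Dw\rangle+2\langle\mathrm{Re}\,w,K\,\mathrm{Re}\,w\rangle .
$$

Moreover, $\sqrt N\|D^{-1/2}y\|$ is bounded. The proof of Eq. (7) thus applies to $H_N^{\mathcal R}$, and $\Phi_N$ is bounded in every $X_a$. The linear term in Eq. (18) has zero expectation value, because the reference orbital is a natural orbital. Hence

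$$
\mathcal E^0-Ne[\phi]\ge E^{S_N}+e_2(w)-Ct .
$$

By Eq. (8), the left side is at most $\inf_{\dim S=m}E^S+Ct$. It follows that $w\to0$ in the energy norm and that $S_N$ is a minimizing sequence for $E^S$.

This sequence has a convergent subsequence. In a suitable orthonormal basis, a Gaussian vacuum is a product of single-mode squeezed states (Bloch-Messiah decomposition). Optimizing each factor gives

$$
E^S=\min_{\{f_i\}}\sum_{i=1}^m\kappa(f_i),\qquad \kappa(f)=\tfrac12\Big(\sqrt{\alpha^2-|\beta|^2}-\alpha\Big),
$$

where $\alpha=\langle f,(D+K)f\rangle$, $\beta=\langle f,Kf^*\rangle$, and the minimum runs over orthonormal bases of $S$.

Along a subsequence, each optimal basis function of $S_N$ behaves in one of two ways. Either $\alpha\to\infty$, in which case $\kappa\to0$, or it converges in $L^2$ and $\kappa$ does not increase in the limit. Since $K$ has infinite rank, any finite set has an orthogonal real function with $\kappa<0$. An escaping function, or a limit with $\beta=0$, could be replaced by such a function, giving an energy below the infimum.

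All $m$ functions therefore converge to limits $f_i$ with $\beta\neq0$. As $\kappa$ is then strictly increasing in $\alpha$, they converge in the energy norm. Their span $S$ minimizes $E^S$, and every $f_i$ has positive occupation in $\Omega^S$.

A further rotation, tending to the identity and fixing $\phi$, carries $S$ onto $S_N$. In the resulting frame the orbital space is fixed, and Eq. (18) reads $H_N^{\mathcal R}=H_N+o(1)\mathbb D$. The gap of $H_\infty^S$ and Eq. (7) give $\Phi_N\to\Omega^S$ in every $X_a$, up to a phase.

### B. The linear-response system

After rescaling the variation of the condensate orbital by $\sqrt N$,

$$
\hat X_u=a^\dagger(u_0)\sqrt{1-\mathcal N/N}+\sum_{i=1}^ma^\dagger(u_i)a(f_i).
$$

The parameters $\xi=(\mathbf C,u_0,\dots,u_m)$ now lie in a space independent of $N$. The added sectors $\mathcal N>N$ decouple and only give roots that tend to infinity. The overlap form $\mathcal M_N$ converges in norm to a positive definite limit, since the occupations of the $f_i$ are positive.

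Introduce the norm

$$
\|\xi\|_e^2=\|\mathcal N_+^{1/2}\mathbf C\|^2+\sum_i\|D^{1/2}u_i\|^2 ,
$$

whose unit ball is compact in the ordinary norm. Equation (6) and the bounds on $\Phi_N$ yield

$$
c\|\xi\|_e^2-C\|\xi\|^2\le\mathcal A(\xi,\xi)\le C\|\xi\|_e^2,\qquad
|\mathcal B(\xi',\xi)|\le C\big(\|\xi'\|_e\|\xi\|+\|\xi'\|\|\xi\|_e\big).
$$

In the mixed terms of $\mathcal A$ and in $\mathcal B$, all powers of $\mathcal N$ are moved onto $\Phi_N$. The one-body operator $\mathbb D$ acts on only one of the functions $u_i,u_j'$ at a time, which gives the form of the second bound.

Let $\mathcal H_N$ be the Hermitian form in $(\xi_+,\xi_-^*)$ defined by the left sides of Eq. (17). By these bounds, $\mathcal H_N+c$ is uniformly bounded and coercive in $\|\cdot\|_e$ for large $c$. By Eq. (5), it converges strongly, as a map into the dual space, on the dense set where $\mathbf C$ has bounded particle number. The inverses thus converge strongly. By compactness of the embedding, they converge in the ordinary operator norm.

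The roots are the points at which

$$
1-(\mathcal H_N+c)^{-1}\big[c+\omega\,\mathrm{diag}(\mathcal M_N,-\mathcal M_N^*)\big] \tag{19}
$$

is not invertible. The limit of this operator is invertible at $\omega=i$. Indeed, a null vector $x$ would make $\langle x,\mathcal H_\infty x\rangle$ both real and imaginary. Since $\mathcal H_\infty\ge0$, this forces $\mathcal H_\infty x=0$, and then $x=0$.

We now use the operator Rouché theorem [14]. If analytic families of the form identity plus compact converge in norm, locally uniformly, and the limit is invertible somewhere, their singular points converge with algebraic multiplicities. The LR-MCTDHB roots therefore converge to those of Eq. (17) with $H_\infty$ and $\Omega^S$.

### C. Type of excitations

Call a boson *outer* if it is orthogonal to $\phi$ and $S$. Let $n$ count the quasiparticles $b_j^S$ together with the outer bosons. The limiting variations consist of $\mathcal F(S)$ and the states $a^\dagger(u)\Omega^S$ and $a^\dagger(u)b_j^{S\dagger}\Omega^S$ with $u$ outer.

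Normal ordering writes $H_\infty-E^S$ as a part conserving $n$, a pair-creation term, and its adjoint. Stationarity of $\Psi$ passes to the limit and makes $(H_\infty-E^S)\Omega^S$ orthogonal to all variations. *The pair term therefore creates only two outer bosons.*

A variation contains at most one outer boson, so $\mathcal A$ conserves $n$. Only the term $\hat X_{u'}\hat X_u$ contributes to $\mathcal B$, and parity prevents it from coupling $n=1$ with $n=2$. The response system splits into blocks of fixed $n$. For $n\ge3$ we have $\mathcal B=0$ and $\mathcal A=H_\infty^S-E^S$.

The block $n=1$ consists of the derivatives of the displaced states $e^{s[a^\dagger(w)-a(w)]}\Omega^S$, with $w\in\phi^\perp$. Their energy is $E^S+s^2e_2(w)$, and their symplectic form is $\mathrm{Im}\langle w',w\rangle$. This block is thus the complete BdG system (2). A similar separation of one- and two-quasiparticle sectors is known for Gaussian variational states [15].

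Stationarity also constrains the orbitals. Write $b_j^{S\dagger}=a^\dagger(u_j^S)-a(w_j)$. The annihilation part of $[H_\infty,b_j^{S\dagger}]$ is $a\big((D+K)w_j+Ku_j^{S*}\big)$. It has no outer component, by the property of the pair term. The second restricted BdG equation therefore holds without projection on $S$:

$$
(D+\varepsilon_j^S)\,w_j=-K(w_j+u_j^{S*}). \tag{20}
$$

The right side is pointwise bounded by $C\phi$. This is immediate for bounded $W$. For the contact potential it holds because functions of finite energy are bounded in one dimension. The operator $(D+\varepsilon)^{-1}$ preserves positivity and maps $\phi$ to $\phi/\varepsilon$, so $|w_j|\le C\phi$. The $w_j$ span $S$, because the density matrix $\sum_j|w_j\rangle\langle w_j|$ of $\Omega^S$ has rank $m$.

**Result 2.** *Let $K$ have infinite rank and fix $M\ge2$. Every sequence $N\to\infty$ has a subsequence along which the MCTDHB orbital space tends to $\mathbb C\phi\oplus S$, where $S$ minimizes $E^S$. The LR-MCTDHB roots converge on bounded sets, with multiplicities. Up to sign and the trivial zero mode, their limits are:*

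1. *all BdG frequencies $\varepsilon_j$;*
2. *the roots of the pair block $n=2$;*
3. *the sums $\sum_jn_j\varepsilon_j^S$ with $\sum_jn_j\ge3$.*

*Moreover, $f/\phi$ is bounded for every $f\in S$.*

In this limit, excitations of three or more quasiparticles gain nothing from the orbital response. They are CI excitations in the ground-state orbitals.

## V. Illustrative examples

### A. Condensates in a harmonic trap

Take $V=\omega_{ho}^2x^2/2$ and $W=\lambda\delta(x)$, with any $\lambda>0$. The center of mass separates, so $n\omega_{ho}$ is an exact excitation energy for every $n$ and $N$. From $D(x\phi)=-\phi'$ and $(D+2K)\phi'=-\omega_{ho}^2x\phi$, the dipole mode has $u-v\propto x\phi$ and $u+v\propto\phi'$.

We first verify that it is the lowest BdG mode. The $\varepsilon_j^2$ are the eigenvalues of $\langle f,(D+2K)f\rangle$ relative to $\langle f,D^{-1}f\rangle$. Put $\rho=\phi^2$ and $f=(\rho\vartheta)'/(2\phi)$, with $\vartheta$ real, smooth and compactly supported. Then $2\langle f,D^{-1}f\rangle=\int\rho\vartheta^2$. Differentiating the GP energy twice along the displacement $x\to x+s\vartheta(x)$ of the density gives

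$$
2\langle f,(D+2K)f\rangle=\int\rho\Big[\omega_{ho}^2\vartheta^2+\lambda\rho\,\vartheta'^2+\tfrac14\vartheta''^2-\tfrac34(\ln\rho)''\vartheta'^2\Big].
$$

Partial integration gives $\int\rho[\vartheta''^2-(\ln\rho)''\vartheta'^2]=\int[(\rho\vartheta')']^2/\rho\ge0$. Differentiating the GP equation, multiplying by $\rho$ and integrating gives

$$
\lambda\rho^2-\tfrac12\rho(\ln\rho)''=2\omega_{ho}^2\int_x^\infty x'\rho(x')\,dx'\equiv P(x)>0 .
$$

Combining the three relations,

$$
\langle f,(D+2K)f\rangle-\omega_{ho}^2\langle f,D^{-1}f\rangle\ge\tfrac12\int P\,\vartheta'^2 .
$$

By density and Fatou's lemma, this extends to all real $f\perp\phi$ of finite energy. The right side vanishes only for $f\propto\phi'$. Hence $\varepsilon_1=\omega_{ho}<\varepsilon_2$.

By Result 2, the limiting MCTDHB space cannot contain $x\phi$, since $x$ is unbounded. The equality case of Eq. (10) then gives $\varepsilon_1^S>\omega_{ho}$.

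For RA-CI take instead $S=\mathrm{span}\{x\phi,\phi'\}$. Every $n\omega_{ho}$ is a level of $H_\infty^S-E^S$, and the partitioning (13) applies to each level of this fixed space. Both orbitals are odd, so $K_3$ vanishes on $\mathcal F(S)$ and $T^S=0$. The level shifts are thus $O(t^2)$.

**Result 3.** *For harmonically trapped contact bosons, every $\lambda>0$ and every finite $M\ge2$, the limiting LR-MCTDHB dipole harmonics with $n\ge3$ lie at*

$$
n\varepsilon_1^S>n\omega_{ho}. \tag{21}
$$

*In particular, no limiting root with three or more quasiparticles lies at or below $3\omega_{ho}$. In contrast, CI with the three orbitals $\phi,x\phi,\phi'$ has an excitation energy $n\omega_{ho}+O(1/N)$ for every fixed $n$.*

A root of the pair block might accidentally equal $3\omega_{ho}$. Its eigenvector would be even in $\mathcal N$, and hence orthogonal to the limiting third-harmonic state $(b_1^\dagger)^3\Omega$. The line 3′ of Ref. [1] lies below $3\omega_{ho}$, which does not conflict with Eq. (21). Those data are for $N=10$, and at $M=2$ the line is described there as a two-boson excitation. The harmonic-interaction benchmark [4] does not test this mechanism, because its interaction is unbounded.

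Result 1 covers the relative-motion excitations too. The operator $D$ has $\Lambda/\omega_{ho}+O(1)$ eigenvalues below $\Lambda$. With the $M$ orbitals of Eq. (9), all excitation energies in a fixed window therefore obey

$$
|\omega_j^S-\omega_j|\le\frac{C_s}{N\,M^{s}}\qquad\text{for every }s<\tfrac12 . \tag{22}
$$

### B. Condensates in a shallow double well

The double well of Ref. [1] differs from the harmonic trap by a bounded function, so Eq. (22) holds at every fixed barrier height. The lowest even excitation found there is a two-boson line. Whenever $2\varepsilon_1<\varepsilon_2$, Result 1 covers this line with $k=1$. The orbitals $\phi,u_1,v_1$ already give it with error $O(1/N)$.

At a resonance $\varepsilon_2=2\varepsilon_1$, the matrix $T$ can split the two lines by an amount of order $N^{-1/2}$, which sums of BdG frequencies miss. RA-CI with $k\ge2$ contains the exact matrix $T$, and Eq. (22) is unchanged.

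## VI. Summary and concluding remarks

Including the BdG amplitudes among the orbitals multiplies the truncation bound for all low-lying excitation energies by $1/N$. The resulting eigenvalue problem is Hermitian, reproduces multiplicities, and gives convergent response weights. For CI in a fixed orbital space containing $\phi$, these amplitudes are also necessary for exactness as $N\to\infty$.

LR-MCTDHB reproduces the one-quasiparticle lines in this limit, but builds its higher excitations from ground-state orbitals. In the harmonic trap these orbitals decay too fast to contain the dipole amplitude. An error then remains at every finite $M$.

The results concern a single condensate at fixed trap and mean-field coupling. They are not uniform toward deep, fragmented double wells, and we have made no claim about the accuracy of the pair block. The constants $C$ and $N_0$ have not been evaluated, so the gain at a particular small $N$ remains a numerical question.
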